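# The automorphism group of a Hilbert scheme of projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** *If $0\le \deg P\le n-2$ and $\operatorname{Hilb}^P(\mathbb P^n_{\mathbb C})$ is not a Grassmannian, then its automorphism group is the semidirect product of $\operatorname{PGL}(n+1)$ and a unipotent group which fixes every reduced subscheme. Such a Hilbert scheme determines $n$ and $P$.*

## Introduction

Let $\mathbf H=\operatorname{Hilb}^P(\mathbb P^n_{\mathbb C})$ be a non-empty Hilbert scheme, with all its components and its full scheme structure. The theorems below assume:

$(*)$ $\quad 0\le\deg P\le n-2$, and $P$ is not the Hilbert polynomial of a linear subspace.

This excludes only the Grassmannians, whose automorphisms are known [Ch], and the case of codimension one, where a projective space of hypersurfaces splits off as a factor (see 1.3).

**Theorem 0.1.** *$\operatorname{Aut}(\mathbf H)$ is a connected linear algebraic group, and*
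$$\operatorname{Aut}(\mathbf H)=N\rtimes \operatorname{PGL}(n+1),$$
*where $N$ is unipotent. For all $\varphi\in N$ and $Z\in\mathbf H$, the subschemes $\varphi(Z)$ and $Z$ have the same support. If $Z$ is reduced, then $\varphi(Z)=Z$.*

**Corollary 0.1.**
*(i) Every finite or reductive subgroup of $\operatorname{Aut}(\mathbf H)$ is conjugate to a subgroup of $\operatorname{PGL}(n+1)$.*
*(ii) $\operatorname{Aut}(\mathbf H)$ acts trivially on all Chow groups and all singular cohomology groups of $\mathbf H$.*
*(iii) If $\mathbf H$ is reduced and the reduced subschemes are dense in it, then $\operatorname{Aut}(\mathbf H)=\operatorname{PGL}(n+1)$.*

**Theorem 0.2.** *If $\operatorname{Hilb}^P(\mathbb P^n)$ and $\operatorname{Hilb}^{P^*}(\mathbb P^{n^*})$ satisfy $(*)$ and are isomorphic as $\mathbb C$-schemes, then $n=n^*$ and $P=P^*$.*

We do not prove that $N$ is trivial. It could still act on the nilpotent structure of $\mathbf H$, or on components which contain no reduced subscheme.

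## Chapter 1. Earlier results and tools

### 1.1. The starting point

Gotzmann [G1] computed the first Chow group of the Hilbert scheme $H_{d,g}$ of space curves. In [G2] he used it to study $\operatorname{Aut}(H_{d,g})$ for $g\le (d-2)^2/4$. He showed that this group acts trivially on $A_1$ if $d\ge5$, and left the cases $d=3,4$ open. They are covered by Corollary 0.1(ii).

For $d\geq 6$, he showed that an automorphism, corrected by a projective transformation, preserves the Cohen–Macaulay part of each curve and the lengths of its punctual part ([G2], Theorem 8.1). For non-reduced curves in that range this is finer than our statement about supports. The structure of the group of corrected automorphisms remained undetermined.

For constant $P$, the equality $\operatorname{Aut}(\mathbf H)=\operatorname{PGL}(n+1)$ is known if $n=2$ or $P=2$ [BOR], and if $P=3$ [Sa]. These Hilbert schemes are smooth.

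In general the components of $\mathbf H$ are unknown and its singularities are arbitrarily bad [V]. Our proof avoids describing them. We treat the lexicographic component first (Chapter 3), and then descend through the Borel-fixed points twice, once for supports (Chapter 4) and once for tangent vectors (Chapter 5).

Moving a Borel-fixed ideal towards the lexicographic one by distractions is the method of Hartshorne [Ha] and Pardue [Pa]. The pencils in 5.5 are of the kind used by Peeva and Stillman [PS]; the cycles $D$ and $E$ of [G1] are examples. The additional step here is to carry tangent vectors along these deformations.

### 1.2. Notations

In Chapters 1–5 we assume only $\mathbf H\ne\emptyset$ and $\deg P<n$, allowing $P=0$. Inductions on $n$ start at $n=0$, where $\mathbf H$ is a point.

Put $S=\mathbb C[x_0,\dots,x_n]$, $S'=\mathbb C[x_1,\dots,x_n]$ and $\partial_i=\partial/\partial x_i$. Let $G=\operatorname{PGL}(n+1)$, let $T$ be the diagonal torus, and let $U$ be generated by the substitutions $x_k\mapsto x_k+cx_i$, $i<k$. Put $B=TU$.

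Points of $\mathbf H$ are written as subschemes or as ideals, and $|Z|$ is the support of $Z$. We fix $m\gg0$ and embed $\mathbf H$ in a Grassmannian of subspaces of $S_m$. Thus an ideal need only be given in degrees $\ge m$. The $T$-fixed points are the finitely many monomial ideals. A saturated Borel-fixed ideal is stable under $x_i\partial_k$ for $i<k$, and its minimal generators do not involve $x_n$.

One has $T_I\mathbf H=\operatorname{Hom}_S(I_{\ge m},S/I)_0$. If $I$ is monomial, a vector $\theta$ has *weight* $\alpha\in\mathbb Z^{n+1}$ if $\theta(x^u)\in\mathbb Cx^{u+\alpha}$ for all $x^u\in I_{\geq m}$. Weights are non-zero and have coordinate sum $0$. The unit vectors are $\varepsilon_0,\dots,\varepsilon_n$.

Let $\sigma(\lambda)$ multiply $x_0$ by $\lambda$. Write $\mathbf H^\sigma$ for its fixed point scheme and $Z_{0/\infty}=\lim_{\lambda\to0/\infty}\sigma(\lambda)Z$. The universal family is open and proper over $\mathbf H$, so the support of a limit is the limit of the supports. In particular, if $p_0=(1:0:\dots:0)\notin Z$, then $|Z_\infty|$ is the projection of $|Z|$ from $p_0$ to the hyperplane $x_0=0$.

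Order monomials and $\mathbb Z^{n+1}$ lexicographically. For $J\in\mathbf H$, let $w(J)$ be the sum of the exponent vectors of the monomials in $\operatorname{in}(J)_m$.

**Definition.** $J$ lies *above* a Borel-fixed point $I$ if $w(gJ)>w(I)$ for some $g\in U$.

**Remark 1.1.** Among the non-zero Plücker coordinates of $J$, the one belonging to $\operatorname{in}(J)$ has strictly the greatest exponent sum. This gives:

(a) The points above $I$ form an open set.

(b) If the Plücker coordinate belonging to $I$ is non-zero at $J$, and $\operatorname{in}(J)\ne I$, then $w(J)>w(I)$.

(c) On a closed $B$-stable set, $w$ attains its maximum at a monomial point, and every such point $J$ is Borel-fixed. Indeed, $g\in U$ and $gJ\neq J$ imply $w(gJ)>w(J)$.

### 1.3. Passing to a hyperplane

We use three known theorems.

- $\mathbf H$ is connected [Ha].
- The lexicographic point $L$ is a smooth point of $\mathbf H$ [RS]. Let $Y$ be the unique component through it, with its reduced structure.
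- There are $a\ge0$ and $P_1$ with $\deg P_1\le n-2$ or $P_1=0$ such that $(F,J)\mapsto FJ$ is an isomorphism of schemes
$$\mathbb P(S_a)\times\mathbf H_1\xrightarrow{\sim}\mathbf H,\qquad \mathbf H_1=\operatorname{Hilb}^{P_1}(\mathbb P^n).$$
Here $\mathbb P(S_a)$ is the space of hypersurfaces of degree $a$. See [Fo], Theorem 1.4; in a family, the hypersurface is recovered from the determinant of the ideal sheaf.

Put $\mathbf H'=\operatorname{Hilb}^{P_1}(\mathbb P^{n-1})$ and
$$\iota:\mathbf H'\to\mathbf H,\qquad K\mapsto x_0^a(x_0,K).$$
Objects belonging to $\mathbf H_1$ and $\mathbf H'$ are marked in the same way. Then $L=\iota(L')$ and $Y=\mathbb P(S_a)\times Y_1$. On $\mathbf H_1$ and $\mathbf H'$ we use the degree $m-a$, so that $J\mapsto x_0^aJ$ and $\iota$ preserve the relation "above".

In a $\sigma$-invariant family, the ranks of the $\sigma$-weight spaces are locally constant. Hence $\iota$ identifies $\mathbf H'$ with a connected component of the scheme $\mathbf H^\sigma$. Moreover, $\iota(Y')\subset Y$ is the only irreducible component of $\mathbf H^\sigma$ through $L$.

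If $K$ defines $Z'\subset\mathbb P^{n-1}$, then
$$T_{\iota(K)}\mathbf H=T_K\mathbf H'\oplus T_{x_0^a}\mathbb P(S_a)\oplus H^0(\mathcal O_{Z'}(1)).\tag{1.1}$$
The last summand records the image of the generator $x_0$. The $\sigma$-weights of the three summands are $0$, negative, and $-1$, respectively.

### 1.4. Distractions

Let $\mathcal R\subset\mathbf H$ be the closure of the set of reduced subschemes. Adding a general hypersurface to a reduced subscheme shows that $\mathbb P(S_a)\times\mathcal R_1\subset\mathcal R$. In particular, $\iota(\mathcal R')\subset\mathcal R$.

Choose linear forms $\ell_{ik}$ such that every selection $\ell_{0k_0},\dots,\ell_{nk_n}$ is a basis of $S_1$. Following [Ha] and [BCR], define the linear map
$$D(x^u)=\prod_i\prod_{0\le k<u_i}\ell_{ik}.$$

**Lemma 1.1.** *If $I\in\mathbf H$ is monomial, then $D(I)\in\mathcal R$. In particular $I\in\mathcal R$, and the general point of $Y$ is reduced.*

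*Proof.* The forms $D(x^{u+\varepsilon_i})$ span $S_1D(x^u)$. Hence $D$ is bijective, and $D(I)$ is an ideal with the Hilbert function of $I$. Only finitely many $\ell_{ik}$ matter, and they range over an irreducible variety. If they are general, those vanishing at any given point are part of a system of local coordinates. Then $D(I)$ is locally generated by squarefree monomials. ∎

## Chapter 2. Borel-fixed points

### 2.1. Moving upwards

Let $I$ be Borel-fixed and saturated. Write
$$I=x_0^a\bigoplus_{i\ge0}x_0^iK_i,\qquad 0\ne K_0\subset K_1\subset\dots\subset S'.$$
We call $x_0^iK_i$ the $i$-th *layer*. Let $e=e(I)$ be the least $i$ with $K_i=S'$. Thus $e\le1$ if and only if $I\in\iota(\mathbf H')$.

**N.B.** When $e\ge2$, all our deformations take place in $\{x_0^a\}\times\mathbf H_1$, and we omit the factor $x_0^a$.

For a sequence of scalars $c=(c_0,c_1,\dots)$, define an $S'$-linear automorphism of $S$ by
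$$D_c(x_0^i)=(x_0-c_0x_n)\cdots(x_0-c_{i-1}x_n).$$
Then
$$D_c^{-1}x_0D_c=x_0+\Lambda_c,\tag{2.1}$$
where $\Lambda_c$ is multiplication by $c_ix_n$ on $x_0^iS'$. So $D_c$ takes every $\sigma$-invariant ideal to an ideal with the same Hilbert function.

**Lemma 2.1.** *Suppose $e\ge2$ and $c_0,\dots,c_{e-1}$ are not all equal. Then $D_{sc}(I)$ lies above $I$ for almost all $s\in\mathbb C$.*

*Proof.* For $i<e$ one has $K_i\subset(x_1,\dots,x_{n-1})$. As $K_0\ne0$, it follows that $n\ge2$. Let $x_1^b$ be the least power of $x_1$ in $K_0$.

Let $g\in U$ be the substitution $x_1\mapsto x_1+x_0$, and put $J=gD_{sc}(I)$. For $s=0$ this is $I$. By Remark 1.1(b), it suffices to show that $\operatorname{in}(J)\neq I$ for $s\neq0$.

Otherwise $J$ contains a form $f$ with leading term $x_1^bx_n^{m-b}$. Then $f\in S'$, and $h(t)=f(t,0,\dots,0,1)$ is monic of degree $b$. Restrict $g^{-1}f\in D_{sc}(I)$ to the plane $x_2=\dots=x_{n-1}=0$, $x_n=1$, where it becomes $h(x_1-x_0)$.

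On the line $x_0=sc_0$, the ideal $D_{sc}(I)$ restricts to $(x_1^b)$. Hence $h(t)=(t+sc_0)^b$. For each $k<e$, the ideal also vanishes at the point $(x_0,x_1)=(sc_k,0)$. Hence $h(-sc_k)=0$, so $c_k=c_0$, a contradiction. ∎

**Corollary 2.1.**
*(i) If $e\ge2$, every point of $\mathbf H^\sigma$ in some neighbourhood of $I$ is a limit of points above $I$.*
*(ii) Every Borel-fixed point $I\ne L$ is a limit of points above $I$.*

*Proof.* Choose $c$ such that $D_c(I)$ lies above $I$. By openness, the same holds for $D_c(J)$ if $J\in\mathbf H^\sigma$ is near $I$. It then holds for $D_{sc}(J)$ for almost all $s$. This proves (i). Part (ii) follows from (i) if $e\geq2$, and by induction on $n$ if $e\le1$. ∎

### 2.2. Tangent weights

**Proposition 2.1.** *$L$ is the only Borel-fixed point all of whose tangent weights are lexicographically negative.*

*Proof.* By (1.1) and induction, $L$ has this property. Let $I\ne L$ be Borel-fixed. By Corollary 2.1(ii), some component through $I$ contains a monomial point $J$ with $w(J)>w(I)$. The quotient of the Plücker coordinates belonging to $J$ and $I$ is a non-zero $T$-eigenfunction in the maximal ideal of $\mathcal O_{\mathbf H,I}$. Hence the positive vector $w(J)-w(I)$ is a sum of tangent weights at $I$. ∎

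For $0\le i<n$, let $\mu_i(I)$ be the greatest exponent of $x_i$ in a minimal generator of the saturated Borel-fixed ideal $I$. Let $d_i(I)$ be the dimension of the part of $T_I\mathbf H$ with weights in $\mathbb Z(\varepsilon_n-\varepsilon_i)$.

**Lemma 2.2.** *One has $d_i(I)\ge\mu_i(I)$ and $d_i(L)=\mu_i(L)$. The numbers $d_i(L)$ determine $P$.*

*Proof.* Put $\mu=\mu_i(I)$. Distract the variable $x_i$ alone, using the forms $x_i-c_kx_n$, $0\le k<\mu$. The resulting points are fixed by the subtorus $\ker(\varepsilon_n-\varepsilon_i)$.

Suppose $\mu>0$, and let $x_i^\mu M$ be a minimal generator. Then $D(I)\cap M\,\mathbb C[x_i,x_n]$ is generated by $M\prod_k(x_i-c_kx_n)$. So the family has dimension $\mu$, which proves the inequality.

By (1.1), $d_0(L)=a+1$ if $L'\neq S'$, and $d_0(L)=a$ otherwise. In both cases this is $\mu_0(L)$. For $i\geq1$ the equality follows by induction. Finally, the formula $L=x_0^a(x_0,L')$ shows inductively that the $\mu_i(L)$ determine $L$. ∎

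## Chapter 3. The lexicographic component

**Auxiliary lemma 1.** *A closed subset $Z\subset\mathbb P^n$ of codimension $\ge2$ is the intersection of its cones with $n+1$ general vertices.*

*Proof.* If $x\notin Z$, the join of $x$ and $Z$ is a proper subset of $\mathbb P^n$. So the cone with a general vertex misses $x$. Each further general cone therefore lowers the dimension of the part of the intersection outside $Z$. ∎

**Proposition 3.1.** *An automorphism $\varphi$ of $Y$ which commutes with $G$ and fixes $L$ is the identity.*

*Proof.* The automorphism preserves $\iota(Y')$, and by induction it is the identity there.

Let $J=(F,Z)\in\mathbb P(S_a)\times Y_1$ be general, and write $\varphi(J)=(F^*,Z^*)$. For general $g\in G$ one has $\operatorname{in}(gJ)=L$. Thus $L$ lies in the closure of the $T$-orbit of $(gJ)_\infty$, and so $(gJ)_\infty\in\iota(Y')$. It follows that
$$(g\varphi J)_\infty=\varphi((gJ)_\infty)=(gJ)_\infty .$$
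So $|Z|$ and $|Z^*|$ have the same projection from a general point, and they coincide by Auxiliary lemma 1. Since $Z$ is reduced, $Z\subset Z^*$. The Hilbert polynomials agree, so $Z=Z^*$.

Therefore $\varphi$ is given by a morphism $Y_1\to\operatorname{PGL}(S_a)$. This morphism is constant, because $Y_1$ is projective. Its value commutes with $G$, so it is $1$ by Schur's lemma. ∎

**Proposition 3.2.** *If $0\le\deg P\le n-2$, then $\operatorname{Aut}^0(Y)=G$.*

*Proof.* Here $a=0$. The space $\mathfrak v$ of vector fields on $Y$ is a finite-dimensional $G$-module containing $\mathfrak g=\operatorname{Lie}G$. We claim that its part of negative $\sigma$-weight has dimension $\le n$.

At the smooth point $L$, choose $T$-homogeneous formal coordinates $y_\nu$ and $z_\nu$, dual to the first and third summands of (1.1). Then $\iota(Y')$ is given by $z=0$. A vector field of negative $\sigma$-weight has the form $\sum f_\nu(y)\,\partial/\partial z_\nu$. So it has weight $-1$ and is determined by its values along $\iota(Y')$. By (1.1), these values form a section of $\mathcal O(1)$ on the universal family $\mathcal Z\subset Y'\times\mathbb P^{n-1}$.

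The scheme $\mathcal Z$ is reduced, since it is flat over $Y'$ with reduced general fibre. It is connected, since each connected component maps onto $Y'$ and the fibre over $L'$ is supported on a linear subspace. By equivariance, $\mathcal Z\to\mathbb P^{n-1}$ is a locally trivial fibration. Its fibre is projective and reduced, and it is connected because $\mathbb P^{n-1}$ is simply connected. Hence $H^0(\mathcal O_{\mathcal Z}(1))=S'_1$, which proves the claim.

The negative part of $\mathfrak g$ already has dimension $n$, and every non-trivial irreducible $G$-module has a negative $\sigma$-weight. Thus $\mathfrak v=\mathfrak g\oplus\mathfrak v^G$. The connected centralizer of $G$ in $\operatorname{Aut}(Y)$ fixes the finitely many $T$-fixed points, so it is trivial by Proposition 3.1. Hence $\mathfrak v^G=0$. ∎

## Chapter 4. Automorphisms and supports

**Proposition 4.1.** *Let $\varphi$ be an automorphism of $\mathbf H_{\rm red}$ which commutes with $T$ and is the identity on $Y$. Then $|\varphi Z|=|Z|$ for all $Z\in\mathbf H$. Consequently, $\varphi$ fixes $\mathcal R$ pointwise.*

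*Proof.* We use induction on $n$. All schemes of parameters in this proof carry their reduced structure.

$1^\circ$ *Reduction to $a=0$.* The morphism $\operatorname{pr}_2\circ\varphi$ contracts $\mathbb P(S_a)\times\{L_1\}$. Degrees are locally constant and $\mathbf H_1$ is connected, so it contracts every $\mathbb P(S_a)\times\{Z\}$. The same holds for $\varphi^{-1}$. Thus $\varphi(F,Z)=(g_ZF,\varphi_1Z)$. The morphism $Z\mapsto g_Z\in\operatorname{PGL}(S_a)$ is constant, with value $1$. We replace $\varphi$ by $\varphi_1$.

$2^\circ$ *The second induction.* It suffices to prove
$$|\varphi Z|\subset|Z|,\tag{4.1}$$
because this can also be applied to $\varphi^{-1}$. By 1.2, the inclusion passes to limits. By the induction on $n$, it holds on $\iota(\mathbf H')$.

We prove (4.1) on each irreducible component $X$, for all $\varphi$ at once, by descending induction on the maximum of $w$ on $X$.

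$3^\circ$ *The limit of a general point.* Let $Z\in X$ be general and put $I=\operatorname{in}(Z)=\operatorname{in}(Z_\infty)$. Then $w(I)$ is the maximum of $w$ on $X$, and $I$ is Borel-fixed. Also, $I$ lies in the closure of the $T$-orbit of $Z_\infty$.

If $e(I)\le1$, then $Z_\infty\in\iota(\mathbf H')$. If $e(I)\ge2$, Corollary 2.1(i) shows that a $T$-translate of $Z_\infty$ lies on a component with a greater maximum of $w$. Components are $G$-stable, so $Z_\infty$ lies on it too. In both cases (4.1) holds for $Z_\infty$, that is,
$$|(\varphi Z)_\infty|=|\varphi(Z_\infty)|\subset|Z_\infty|.$$
So $|\varphi Z|$ lies in the cone over $|Z|$ with vertex $p_0$.

$4^\circ$ *Intersecting the cones.* Conjugating $\varphi$ by permutation matrices gives the same conclusion for each of the $n+1$ coordinate points. As $X$ is $G$-stable, Auxiliary lemma 1 gives (4.1) on a dense subset of $X$, and hence on $X$.

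Finally, if $Z$ is reduced, then $Z\subset\varphi Z$. Equality of the Hilbert polynomials gives $\varphi Z=Z$. ∎

## Chapter 5. Tangent vectors invariant under $U$

Sections 5.1–5.5 prove the following statement.

**Proposition 5.1.** *Let $I$ be Borel-fixed. Let $\varphi\in\operatorname{Aut}(\mathbf H)$ commute with $T$, fix $\mathcal R$ pointwise, and be the identity on the open subscheme of points above $I$. Then $d\varphi$ fixes every $U$-invariant vector $\theta\in T_I\mathbf H$.*

By Lemma 1.1, $\varphi(I)=I$. A tangent vector is fixed by $d\varphi$ in each of the following situations:

(a) It is tangent to a morphism $\mathbb A^1\to\mathbf H$ whose image is fixed pointwise.

(b) It is a limit of tangent vectors at points above $I$.

By (a), the summand $T_{x_0^a}\mathbb P(S_a)$ is fixed. So we may assume that $\theta$ is tangent to $\mathbf H_1$ and has a weight $\alpha$.

### 5.1. The case $e\le1$

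Write $I=\iota(K)$ and use (1.1). The restriction of $\varphi$ to $\mathbf H'$ satisfies the hypotheses at $K$, so the first summand is settled by induction on $n$. We show that the whole third summand is fixed. We may assume $Z'\ne\emptyset$, so that $n\ge2$.

Put $K^+=K:x_{n-1}^\infty$. As $K$ is Borel-fixed, $K^+/K$ defines a sheaf of finite length. The generators of $K^+$ involve neither $x_{n-1}$ nor $x_n$, so $S'/K^+$ is zero or has depth $\ge2$. Hence every $f\in H^0(\mathcal O_{Z'}(1))$ is the sum of a linear form and a section of $K^+/K$.

As the distraction $D$ varies, the quotients $D(K^+)/D(K)$ form a flat family of sheaves of finite length. So $f$ extends to the nearby subschemes defined by $D(K)$, and the general one of these is reduced.

It follows that the image of $Z'$ under the embedding $(sf:x_1:\dots:x_n)$ belongs to $\mathcal R_1$ for every $s$. By (a), the vector $f$ is fixed.

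### 5.2. Decomposition into layers

From now on $e\ge2$. Let $j\ge1$ be the greatest index with $\alpha_j\ne0$.

**Auxiliary lemma 2.** *The image of $\theta$ is annihilated by $x_0,\dots,x_{j-1}$.*

*Proof.* Let $i<j$. The map $\theta$ commutes with $x_i\partial_j$ and with multiplication by $x_i$ and $x_j$. Hence it commutes with $x_ix_j\partial_j$. On the other hand, $[x_j\partial_j,\theta]=\alpha_j\theta$. So $\alpha_jx_i\theta=0$. ∎

In particular, $\theta(x_0f)=x_0\theta(f)=0$. Therefore the restriction of $\theta$ to one layer, extended by zero, is again $S$-linear. It suffices to show that each such piece $\eta$ is fixed.

Suppose $\eta$ maps layer $i$ to layer $i'=i+\alpha_0$. If $c_i=c_{i'}$, then $\eta$ commutes with $\Lambda_c$. By (2.1), $D_{sc}\,\eta\,D_{sc}^{-1}$ is then a tangent vector at $D_{sc}(I)$. If, in addition, $c_0,\dots,c_{e-1}$ are not all equal, then $\eta$ is fixed by Lemma 2.1 and (b). Such a sequence $c$ exists with one exception.

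**Conclusion 5.1.** The piece $\eta$ is fixed, except possibly if $e=2$ and $\{i,i'\}=\{0,1\}$.

### 5.3. The case of two layers

Now $I=K_0+x_0K_1+x_0^2S$.

*1st case: $(i,i')=(0,1)$.* Then $\eta(g)=x_0\psi(g)$, with $\psi:K_0\to S'/K_1$ non-zero. The forms $g+sx_0\psi(g)$, together with $x_0K_1+x_0^2S$, span an ideal. For $s\neq 0$ it lies above $I$. So $\eta$ is fixed by (a).

*2nd case: $(i,i')=(1,0)$.* Put $\beta=\alpha+\varepsilon_0$. For monomials $f\in K_1$ of degree $\ge m-1$, write
$$\eta(x_0f)=b_f\,x^\beta f .$$
Consider the graph on the monomials $f$ with $\eta(x_0f)\ne0$, in which $f$ is joined to $x_kf$. By $S'$-linearity, $b_f$ is constant on each connected component, and the restriction of $\eta$ to a component is again a homomorphism.

So we may assume that there is a single component $C$, and that $b_f=1$ on it. Then:

- the monomials of $K_1$ outside $C$ span an ideal $K_1^-$;
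- if $f\in C$ and $k\ge1$, then $x_kf\in C$ if and only if $x_kx^\beta f\notin K_0$.

In particular $x_nC\subset C$, so $x_n$ is a non-zero divisor modulo $K_1^-$. We extend $K_1^-$ to low degrees by saturating with respect to $x_n$. Since $\theta$ vanishes on $x_0I$, one has $K_0\subset K_1^-$.

### 5.4. The subcase $j=1$

Here $x^\beta=x_1$. Put $y=x_0+sx_1$ and
$$I(s)=K_0+x_0K_1^-+\langle yC\rangle+x_0yS .$$
The properties listed above and the identity $x_0^2f=x_0yf-sx_0x_1f$ show that $I(s)$ is an ideal. It has the Hilbert function of $I=I(0)$.

Let $s\ne0$, and let $M$ be a monomial in $x_2,\dots,x_n$. The intersection of $I(s)$ with $M\,\mathbb C[x_0,x_1]_k$ consists of all multiples of one of $M$, $x_0M$, $yM$, $x_0yM$. Here one uses that $x_1^kM\in K_0$, $k\ge1$, implies $x_1^{k-1}M\in K_1^-$.

Thus $I(s)$ is monomial in the coordinates $x_0,y,x_2,\dots,x_n$, and so it belongs to $\mathcal R$. By (a), the tangent vector of this family is fixed. The same construction works with $C$ replaced by the empty set and $K_1^-$ by $K_1$. The difference of the two tangent vectors is $\eta$, so $\eta$ is fixed.

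### 5.5. The subcase $j\ge2$

$1^\circ$ *A pencil through $I$.* Let $v=x^\beta f$ with $f\in C$. Auxiliary lemma 2 gives $x_1v\in K_0$, and $\theta(x_1v)=0$ because $\alpha_0=-1$. Applying $x_0\partial_1$ gives $x_0v\in I$ and $\theta(x_0v)=0$. Hence the ideal
$$K_0^+=K_0+\langle x^\beta C\rangle$$
is contained in $K_1^-$.

Let $V$ be the space of $S'$-linear maps $K_0^+\to S'/K_1^-$ of degree $-1$, defined in degrees $\geq m$. For $\psi\in V$ put
$$J(\psi)=\{g+x_0h\mid g\in K_0^+,\ h\in S',\ h\equiv\psi(g)\bmod K_1^-\}+x_0^2S .$$
These are points of $\mathbf H$, and $J=J(0)$ is monomial.

Define $\tau\in V$ by $\tau(K_0)=0$ and $\tau(x^\beta f)=f$ for $f\in C$. The curve $s\mapsto J(\tau/s)$ passes through $I$ at $s=0$, with tangent vector $\eta$.

$2^\circ$ *The action on $V$.* The $J(\psi)$ are exactly the points $Z\in\mathbf H$ with $Z_0=J$. Indeed, filter the ideal of such a point by powers of $x_0$. It is divisible by the omitted factor $x_0^a$, it contains $x_0K_1^-+x_0^2S$, and modulo this subspace it is a graph over $K_0^+$.

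Since $\varphi$ fixes $J$ and commutes with $T$, it induces a $T$-equivariant automorphism of the affine space $V$. This automorphism is linear, because $\sigma(\lambda)J(\psi)=J(\lambda\psi)$. By (a), it remains to prove $\varphi\tau=\tau$.

$3^\circ$ *Some fixed vectors of $V$.* Let $k$ be the least integer with $\partial_1^kK_0^+\not\subset K_1^-$. It exists, since $K_0$ contains some $x_1^bx_n^{m-b}$ and $K_1$ contains no power of $x_n$. By $1^\circ$, $k\ge1$.

For $\ell\in\{x_2,\dots,x_n\}$ put
$$\psi_\ell=\ell^{k-1}\partial_1^k/k! .$$
By the Leibniz rule and the minimality of $k$, this lies in $V$. Moreover, $\psi_{x_n}\ne0$. We claim that $\varphi\psi_\ell=\psi_\ell$.

Put $y=x_0+t^k\ell$, with $t\neq0$. The ideal $K_0^++x_0K_1^-+x_0yS$ is a distraction of $J$. So its image under $x_1\mapsto x_1+t^{1-k}y$ belongs to $\mathcal R$. This image contains $x_0yS$ and $x_0K_1^-$. Since $y^i\equiv(t^k\ell)^{i-1}y$ modulo $x_0y$, it also contains
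$$g+(x_0+t^k\ell)\sum_{i\ge1}t^{i-k}\ell^{i-1}\,\partial_1^ig/i!,\qquad g\in K_0^+ .$$
The terms with $i<k$ which contain $x_0$ lie in $x_0K_1^-$ and can be removed. As $t\to0$, the ideal therefore tends to $J(\psi_\ell)$. Thus $J(\psi_\ell)\in\mathcal R$, which proves the claim.

$4^\circ$ *Comparison with $\tau$.* For $\psi\in V$ one has
$$J(\psi)_\infty=\ker\psi+x_0(K_1^-+\operatorname{im}\psi)+x_0^2S,\qquad J(\tau)_\infty=I .$$
Put $\tau_s=\tau+s\psi_\ell$, and take ranks in degree $m$.

Suppose that, for some $\ell$, the general $\tau_s$ has greater rank than $\tau$. Then the first coordinate of $w(J(\tau_s))$ exceeds that of $w(I)$. So $J(\tau_s)$ lies above $I$, and $\varphi\tau=\tau$ by continuity.

Otherwise, for each $\ell$, the rank is constant near $s=0$. Then $J(\tau_s)_\infty$ tends to $I$. By Corollary 2.1(i), this point is fixed by $\varphi$ for $s$ near $0$. Hence
$$\varphi\tau+s\psi_\ell\ \text{ and }\ \tau+s\psi_\ell\ \text{ have the same kernel and the same image.}\tag{5.1}$$
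Taking $s=0$ shows that $\varphi\tau$ vanishes on $K_0$. It has the same weight as $\tau$, and $C$ is connected. So $\varphi\tau=\chi\tau$ for a scalar $\chi$.

Assume $\chi\ne1$, and take a small $s\neq0$ in (5.1). Then both $\tau$ and $\psi_\ell$ vanish on the common kernel and map into the common image. As the rank equals that of $\tau$, these spaces are the kernel and image of $\tau$. Therefore, for every $\ell$,
$$\psi_\ell(K_0)=0,\qquad \operatorname{im}\psi_\ell\subset\langle C\rangle.\tag{5.2}$$

Since $\psi_{x_n}\ne0$, there is an $f\in C$ with $x^\beta f\,x_n^{k-1}/x_1^k\in C$. By Auxiliary lemma 2, no edge of $C$ is multiplication by one of $x_1,\dots,x_{j-1}$. So all monomials of $C$ have the same exponents in these variables. It follows that $\beta_1=k$, and $\beta_i=0$ for $1<i<j$. As $x^\beta$ has degree $1$, we get
$$x^\beta=x_1^kx_j^{1-k}.$$
Let $\nu$ be the common exponent of $x_1$ on $C$. Then (5.2) gives
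$$\psi_{x_j}=\binom{\nu+k}{k}\tau .$$
By $3^\circ$, $\tau$ is fixed, contrary to $\chi\ne1$. This completes the proof of Proposition 5.1. ∎

### 5.6. Summary

**Proposition 5.2.** *Let $\Gamma\subset\operatorname{Aut}(\mathbf H)$ be a reductive algebraic group which fixes $\mathcal R$ pointwise. Suppose that $\Gamma$ commutes with $G$, or that $\Gamma$ is connected and normalized by $G$. Then $\Gamma=1$.*

*Proof.* Let $\Omega$ be the largest open subscheme on which $\Gamma$ acts trivially. It is $G$-stable. Suppose $\Omega\ne\mathbf H$. By Remark 1.1(c), $w$ attains its maximum on $\mathbf H\setminus\Omega$ at a Borel-fixed point $I$. All points above $I$ then belong to $\Omega$.

The group $\Gamma$ fixes $I$. If it acted trivially on $T_I\mathbf H$, then by complete reducibility it would act trivially on every $\mathcal O_{\mathbf H,I}/\mathfrak m^k$. This would give $I\in\Omega$. So the sum $W$ of the non-trivial irreducible $\Gamma$-submodules of $T_I\mathbf H$ is non-zero. It is stable under $B$.

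*1st case: $\Gamma$ commutes with $G$.* The space $W$ contains a non-zero $U$-invariant vector. By Proposition 5.1, this vector is fixed by $\Gamma$, a contradiction.

*2nd case: $\Gamma$ is connected.* In $\Gamma\rtimes G$, choose a Borel subgroup containing $B$, and in it a maximal torus containing $T$. They meet $\Gamma$ in a Borel subgroup $B_\Gamma$ and a maximal torus $T_\Gamma$. The solvable group $B_\Gamma B$ has an eigenvector $\theta\in W$.

This vector is $U$-invariant, so $T_\Gamma$ fixes it by Proposition 5.1. Thus $\theta$ is a highest weight vector of weight zero for $\Gamma$. Hence it is $\Gamma$-invariant, again a contradiction. ∎

## Chapter 6. Proof of Theorems 0.1 and 0.2

We now assume $(*)$. The facts (A1)–(A5) are stated in Appendix A.

### 6.1. The identity component

The group $A=\operatorname{Aut}^0(\mathbf H)$ preserves $Y$. By Proposition 3.2, $A=N\rtimes G$, where $N$ is the kernel of the action on $Y$. In particular, $N$ is connected.

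The subgroup $A_{\rm ant}$ of (A2) lies in $N$, so it fixes $L$. At any of its fixed points, it acts linearly, and hence trivially, on each $\mathcal O/\mathfrak m^k$. Its fixed point scheme is therefore open and closed. As $\mathbf H$ is connected, $A_{\rm ant}=1$, and $A$ is linear.

By (A4), the $G$-translates of $(\operatorname{Lie}N)^T$ span $\operatorname{Lie}N$. So $N$ is generated by the $G$-conjugates of the connected centralizer of $T$ in $N$. Proposition 4.1 now shows that $N$ preserves supports and fixes $\mathcal R$ pointwise.

By (A3), $G$ lies in a Levi subgroup of $A$. This subgroup has the form $\Gamma\rtimes G$, with $\Gamma\subset N$ connected and reductive. Proposition 5.2 gives $\Gamma=1$.

**Conclusion 6.1.** $G$ is a Levi subgroup of $\operatorname{Aut}^0(\mathbf H)$. The unipotent radical is $N$; it preserves supports and fixes all reduced subschemes.

### 6.2. Isomorphisms

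Let $\varphi:\mathbf H\to\mathbf H^*$ be an isomorphism of Hilbert schemes which satisfy $(*)$. Conclusion 6.1 gives $n=n^*$. By (A3) and (A4), we can compose $\varphi$ with an element of $\operatorname{Aut}^0(\mathbf H^*)$ so that one of the following cases holds.

*1st case: $\varphi g=\rho(g)\varphi$ for all $g\in G$.* Then $I=\varphi(L)$ is Borel-fixed.

Since $a=0$, formula (1.1) shows that a tangent vector at $L$ with weight in $\mathbb Z(\varepsilon_k-\varepsilon_0)$ lies in $H^0(\mathcal O_{Z'}(1))$ and has weight exactly $\varepsilon_k-\varepsilon_0$. This space of sections embeds in $(S'/L')_{x_n}$, whose multigraded pieces have dimension $\le1$.

The involution $\rho$ sends $\varepsilon_k-\varepsilon_0$ to $\varepsilon_n-\varepsilon_{n-k}$. So $d_i(I)\le1$ for all $i<n$, and $I$ is squarefree by Lemma 2.2. If $x_ix_kM$, $i<k$, were a minimal generator, then $x_i^2M\in I$, and hence $x_iM\in I$, which is impossible. Thus $I$ is generated by variables. This contradicts $(*)$, so the first case does not occur.

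*2nd case: $\varphi$ commutes with $G$.* By Proposition 2.1, $\varphi(L)=L^*$. Hence $d_i(L)=d_i(L^*)$ for all $i$, and $P=P^*$ by Lemma 2.2. This proves Theorem 0.2. ∎

### 6.3. Connectedness

By 6.2, it remains to show that an automorphism $\varphi$ commuting with $G$ belongs to $A$.

Some power $\varphi^k$, $k\geq1$, fixes all monomial points. The Plücker bundle and its pull-back by $\varphi^k$ then have the same $T$-weights at these points. So they have the same degree on every $T$-stable curve, and by (A5) they are numerically equivalent. By (A1), $\varphi$ has finite order modulo $A$. Thus $\varphi$ and $A$ generate a linear algebraic group.

Let $\varphi=\varphi_s\varphi_u$ be the Jordan decomposition in this group. In characteristic zero, $\varphi_u\in A$. The closure $\Gamma$ of the group generated by $\varphi_s$ is diagonalizable and commutes with $G$.

By Propositions 2.1 and 3.1, $\Gamma$ is the identity on $Y$. By Proposition 4.1, it fixes $\mathcal R$ pointwise. By Proposition 5.2, it is trivial. Hence $\varphi=\varphi_u\in A$. Together with Conclusion 6.1, this proves Theorem 0.1. ∎

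*Proof of Corollary 0.1.* Part (i) follows from (A3). Part (ii) holds because a connected linear algebraic group is generated by copies of $\mathbb G_a$ and $\mathbb G_m$, and these act trivially on Chow groups and on cohomology. In (iii), $N$ fixes a dense subset of a reduced scheme, so $N=1$. ∎

## Appendix A. Facts on algebraic groups

All groups and schemes are over $\mathbb C$.

**(A1)** The automorphism group scheme of a projective scheme $X$ is open in $\operatorname{Hilb}(X\times X)$ [Gr], and it is smooth. The automorphisms preserving the numerical class of an ample line bundle lie in finitely many connected components, since their graphs have the same Hilbert polynomial.

**(A2)** A connected algebraic group $A$ has a normal subgroup $A_{\rm ant}$ such that all regular functions on $A_{\rm ant}$ are constant and $A/A_{\rm ant}$ is affine [Br].

**(A3)** A connected linear algebraic group is the semidirect product of its unipotent radical and a reductive subgroup, called a Levi subgroup. Every reductive subgroup, connected or not, is conjugate under the unipotent radical to a subgroup of a given Levi subgroup [Mo].

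**(A4)** Every irreducible representation of $G=\operatorname{PGL}(n+1)$ contains a non-zero $T$-invariant vector. For $n\ge2$, every automorphism of $G$ is either inner or the product of an inner automorphism with an involution $\rho$. This involution preserves $B$ and $T$, and acts on weights by $\alpha\mapsto(-\alpha_n,\dots,-\alpha_0)$.

**(A5)** If a connected solvable linear group acts on a projective scheme, the Chow groups are generated by invariant subvarieties [Hi].

## References

[BCR] A. M. Bigatti, A. Conca, L. Robbiano: Generic initial ideals and distractions. arXiv:math/0308004.

[BOR] P. Belmans, G. Oberdieck, J. V. Rennemo: Automorphisms of Hilbert schemes of points on surfaces. arXiv:1907.07064.

[Br] M. Brion: Some structure theorems for algebraic groups. Proc. Sympos. Pure Math. 94 (2017).

[Ch] W.-L. Chow: On the geometry of algebraic homogeneous spaces. Ann. of Math. 50 (1949).

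[Fo] J. Fogarty: Algebraic families on an algebraic surface. Amer. J. Math. 90 (1968).

[G1] G. Gotzmann: Computation of the first Chow group of a Hilbert scheme of space curves. arXiv:1103.0122.

[G2] G. Gotzmann: Some geometric properties of Hilbert schemes of space curves. arXiv:1406.5361.

[Gr] A. Grothendieck: Les schémas de Hilbert. Séminaire Bourbaki, exposé 221 (1961).

[Ha] R. Hartshorne: Connectedness of the Hilbert scheme. Publ. Math. IHÉS 29 (1966).

[Hi] A. Hirschowitz: Le groupe de Chow équivariant. C. R. Acad. Sci. Paris 298 (1984).

[Mo] G. D. Mostow: Fully reducible subgroups of algebraic groups. Amer. J. Math. 78 (1956).

[Pa] K. Pardue: Deformation classes of graded modules and maximal Betti numbers. Illinois J. Math. 40 (1996).

[PS] I. Peeva, M. Stillman: Connectedness of Hilbert schemes. J. Algebraic Geom. 14 (2005).

[RS] A. Reeves, M. Stillman: Smoothness of the lexicographic point. J. Algebraic Geom. 6 (1997).

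[Sa] S. Sarkar: Automorphisms and Torelli theorems for Hilbert squares and cubes. arXiv:2612.31212.

[V] R. Vakil: Murphy's law in algebraic geometry: badly-behaved deformation spaces. Invent. Math. 164 (2006).
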